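\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\real}{\mathbb{R}_{+}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\par}

\title{Approximating APSP by Weighted Maxima:\\
A Short Proof of the Equivalence of\\ Approximate Min-Plus and Exact Min-Max}
\author{Claude}
\date{Autonomous unpublished manuscript}

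\begin{document}
\maketitle

\begin{abstract}
Bringmann, K\"unnemann and W\k{e}grzycki (STOC 2019) proved that $(1+\eps)$-approximating All-Pairs Shortest Paths (APSP) in directed graphs, with a number of operations independent of the weights, is equivalent to computing the Min-Max Product exactly. The core of their proof is Sum-to-Max-Covering, which approximates all sums $A[i]+B[j]$ by a minimum of $\Oh((\frac1\eps+\log n)\log\frac1\eps)$ maxima. They construct it by a multi-stage decomposition of the input numbers.

We show that no decomposition is needed. It suffices to multiply $A$ by $\frac{s+1}{\ell}$ and $B$ by $\frac{s+1}{s+1-\ell}$, for $\ell=1,\ldots,s$ and $s=\ceil{1/\eps}$. This gives:
\begin{itemize}
\item a proof of Sum-to-Max-Covering in a few lines, with a number of layers that is independent of $n$ and exactly optimal in the worst case;
\item a short, self-contained proof of the full equivalence, and with it the strongly polynomial $\Ot(n^{\frac{\omega+3}{2}}/\eps)$-time approximation scheme for directed APSP;
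\item short proofs of the corresponding results for Min-Plus Convolution.
\end{itemize}
\end{abstract}

\section{Introduction}

\emph{Rounding} is the usual way to approximate a sum: one guesses its order of magnitude and rounds the summands to a grid of matching width. When many sums of numbers from $[1,W]$ must be approximated together, there are $\log W$ magnitudes to try, and this factor enters the running time. An algorithm that is to be \emph{strongly polynomial}, that is, to use a number of arithmetic operations bounded independently of $W$, cannot afford to try them one at a time.

The observation behind this paper is that one can instead guess the \emph{share} of the sum contributed by the first summand. The share lies in $[0,1]$ however large the numbers are, and it is enough to know it up to an additive error $\eps$.

\subsection{Approximating APSP and Matrix Products}

We consider two kinds of problems, defined formally in Appendix~\ref{sec:problems}.
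\begin{itemize}[leftmargin=5mm]
\item \textbf{Path problems:} For every pair of vertices of a directed graph with positive edge weights, \emph{APSP} asks for the least total weight of a connecting path. \emph{All-Pairs Bottleneck Path} asks instead how heavy the lightest edge of such a path can be.
\item \textbf{Matrix products:} The \emph{Min-Plus Product} and the \emph{Min-Max Product} of $n\times n$ matrices are
\[
(A\star B)[i,j]=\min_k\,(A[i,k]+B[k,j]),\qquad
(A\odot B)[i,j]=\min_k\,\max\{A[i,k],B[k,j]\}.
\]
\end{itemize}

Zwick~\cite{Zwick} showed how to $(1+\eps)$-approximate APSP in time $\Ot(\frac{n^\omega}{\eps}\log W)$, where $\omega$ is the matrix multiplication exponent. Bringmann, K\"unnemann and W\k{e}grzycki~\cite{BKW} determined the cost of removing the dependence on $W$: in directed graphs, the problem becomes equivalent to exact Min-Max Product. Almost all the work in their proof goes into a covering theorem that converts sums into maxima. We know of no other proof of that theorem; the later work of Stoian~\cite{Stoian} uses it as a black box, with the original bounds.

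For approximation factor $2$ the conversion is trivial, since $a+b\le\max\{2a,2b\}\le2(a+b)$. This suggests a question:
\begin{center}
\emph{Can the factor $1+\eps$ also be reached just by multiplying the inputs by fixed constants?}
\end{center}

\subsection{Our Results}

We show that it can, and obtain short proofs of the two main theorems of~\cite{BKW}, at full strength and in the same machine model.

\begin{theorem}[{\cite[Theorem 1.3]{BKW}}]\label{thm:apsp}
There is a strongly polynomial algorithm for $(1+\eps)$-Approximate Directed APSP with running time $\Ot(n^{\frac{\omega+3}{2}}/\eps)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{BKW}}]\label{thm:equiv}
Let $c\ge2$. The following are equivalent, where all time bounds are strongly polynomial:
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item $(1+\eps)$-Approximate Directed APSP has an $\Ot(n^c/\poly(\eps))$-time algorithm;
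\item $(1+\eps)$-Approximate Min-Plus Product has an $\Ot(n^c/\poly(\eps))$-time algorithm;
\item exact Min-Max Product has an $\Ot(n^c)$-time algorithm;
\item exact All-Pairs Bottleneck Path has an $\Ot(n^c)$-time algorithm.
\end{enumerate}
\end{theorem}

Our proof of Theorem~\ref{thm:equiv} uses no outside result. For Theorem~\ref{thm:apsp} we plug in the Min-Max Product algorithm of Duan and Pettie~\cite{DP}, as is done in~\cite{BKW}. We also recover the results of~\cite{BKW} on Min-Plus Convolution, as Theorems~\ref{thm:conv-equiv} and~\ref{thm:conv-apx}. Their results on undirected APSP and on graph characteristics do not involve the covering, and we do not revisit them.

\subsection{Technical Overview}

The new ingredient is an explicit form of the covering theorem~\cite[Theorem 1.7]{BKW}. Write $[n]=\{1,\ldots,n\}$ and $\real=[1,\infty]$.

\begin{theorem}[Explicit Sum-to-Max-Covering]\label{thm:cover}
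Let $A,B\in\real^n$, $\eps>0$ and $s=\ceil{1/\eps}$. For $\ell\in[s]$ put
\[
A^{(\ell)}:=\frac{s+1}{\ell}\cdot A,\qquad B^{(\ell)}:=\frac{s+1}{s+1-\ell}\cdot B.
\]
These vectors take $\Oh(sn)$ operations to compute, and all $i,j\in[n]$ satisfy
\begin{equation}\label{eq:cover}
A[i]+B[j]\;\le\;\min_{\ell\in[s]}\max\{A^{(\ell)}[i],B^{(\ell)}[j]\}\;\le\;(1+\eps)(A[i]+B[j]).
\end{equation}
\end{theorem}

Each pair $(A^{(\ell)},B^{(\ell)})$ is called a \emph{layer}. In~\cite{BKW}, property~\eqref{eq:cover} is achieved with $\Oh((\frac1\eps+\log n)\log\frac1\eps)$ layers, by two separate constructions. Pairs of numbers within a factor $1/\eps$ of each other are handled by geometric rounding along shifted periodic patterns. For the other pairs, the numbers are sorted and split recursively into chunks, in the style of a well-separated pair decomposition. Each level is then divided into two lists, and a gap is moved in several steps across the chunk boundaries. Finally, the two coverings are merged and rescaled.

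We replace all of this by an identity for positive numbers:
\begin{equation}\label{eq:identity}
a+b=\min_{0<t<1}\max\Big\{\frac at,\frac b{1-t}\Big\}.
\end{equation}
It holds because $a+b$ is the average of the two terms with weights $t$ and $1-t$, and the terms are equal at $t=a/(a+b)$. Theorem~\ref{thm:cover} restricts $t$ to the multiples of $1/(s+1)$. No choice of $t$ underestimates any sum, so a layer meant for one pair $(i,j)$ does no harm to the others. Preventing such harm is the purpose of the decomposition in~\cite{BKW}, which is why we can do without it.

The remaining reductions use known ideas: repeated squaring~\cite{Zwick}, exponentiating ranks~\cite{BKW}, and the folklore three-layer graph. We prove them in full, arranged as one cycle of four implications.

\subsection{Further Related Work}

\paragraph{Weighted Maxima}
Identity~\eqref{eq:identity} is a form of the classical mediant inequality, and we claim no novelty for it. Weighted maxima are a standard tool of multi-objective optimization, known as Chebyshev scalarization~\cite{Bowman}. A minimum over splits $(t,1-t)$ of a maximum of two terms also appears in the recurrence of \v{S}tefankovi\v{c}, Vempala and Vigoda~\cite{SVV} for counting knapsack solutions. Our contribution is the observation that~\eqref{eq:identity}, evaluated on a uniform grid, is an optimal Sum-to-Max-Covering.

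\paragraph{Min-Max Product and APSP}
Vassilevska, Williams and Yuster~\cite{VWY} first computed the Min-Max Product in truly subcubic time, and Duan and Pettie~\cite{DP} reached the exponent $\frac{\omega+3}{2}$. Duan and Ren~\cite{DR} obtained the same exponent, with a factor $\log W$, for approximating shortest paths under capacity constraints. Recently, Alman and Vassilevska Williams~\cite{AV} gave a truly subcubic algorithm for exact APSP, and the preprint~\cite{FasterMinMax} announces an improvement on the exponent $\frac{\omega+3}{2}$ for Min-Max Product. We use neither result. By Theorem~\ref{thm:equiv}, any faster algorithm for Min-Max Product carries over to approximate APSP.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the model. Sections~\ref{sec:apsp} and~\ref{sec:equiv} derive Theorems~\ref{thm:apsp} and~\ref{thm:equiv} from the covering. The covering itself is proved in Section~\ref{sec:cover-proof}, which can be read first. The rest of the paper is not needed for the main theorems: Section~\ref{sec:optimal} shows that $\ceil{1/\eps}$ layers are necessary, and Section~\ref{sec:conv} treats convolution.

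\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation}
Weights are normalized to lie in $\real=[1,\infty]$, and $W$ is the largest finite one. In all algorithms $n\ge2$ and $0<\eps\le1$. Logarithms are binary unless a base is given. The notation $\Ot$ hides factors polylogarithmic in $n/\eps$ and no dependence on $W$. We use $\omega$ for any exponent such that $n\times n$ matrices can be multiplied with $\Ot(n^\omega)$ ring operations.

\subsection{Machine Model and Input Format}

We follow the conventions of~\cite[Section 2.1]{BKW} and work on a Word RAM.

\paragraph{Approximate Problems}
Numbers are in floating-point format, with a mantissa of $\Theta(\log\frac n\eps)$ bits and an exponent of $\Theta(\log\frac n\eps+\log\log W)$ bits. An operation on such numbers costs one unit of time. As in~\cite{BKW}, we present the algorithms with exact arithmetic. The only step that can cause a rounding error is the computation of the layers, and we account for it in Section~\ref{sec:cover-proof}.

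\paragraph{Exact Problems}
Numbers are $\Oh(\log n)$-bit integers. This is no restriction, because $\min$ and $\max$ commute with increasing maps. Given $N$ arbitrary entries, possibly infinite, we sort them, replace each by its \emph{rank} among the distinct values, solve the problem on the ranks, and translate the answers back. Computing the ranks takes time $\Oh(N\log N)$.

\section{Strongly Polynomial Approximation for Directed APSP}\label{sec:apsp}

We go from APSP to Min-Plus Product by repeated squaring, and from there to Min-Max Product by the covering.

\begin{lemma}[{Repeated Squaring, cf.~\cite{Zwick}}]\label{lem:squaring}
Let $L=\ceil{\log n}$. Then $(1+\eps)$-Approximate Directed APSP reduces to $L$ instances of $(1+\frac{\eps}{2L})$-Approximate Min-Plus Product of size $n\times n$, with $\Oh(n^2L)$ additional operations.
\end{lemma}

\begin{proof}
Let $D_r[u,v]$ be the least weight of a walk from $u$ to $v$ with at least one and at most $2^r$ edges. Then $D_0$ is the weight matrix, with $\infty$ for missing edges, and $D_{r+1}=\min\{D_r,D_r\star D_r\}$ entrywise. Off the diagonal, $D_L$ is the distance matrix.

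Put $\delta=\eps/(2L)$ and $\tilde D_0=D_0$. Let $\tilde D_{r+1}$ be the entrywise minimum of $\tilde D_r$ and a $(1+\delta)$-approximation of $\tilde D_r\star\tilde D_r$. By induction, $D_r\le\tilde D_r\le(1+\delta)^rD_r$. Since $(1+\delta)^L\le e^{\eps/2}\le1+\eps$, we may return $\tilde D_L$ with its diagonal set to $0$.
\end{proof}

\begin{lemma}\label{lem:product}
$(1+\eps)$-Approximate Min-Plus Product reduces to $\ceil{1/\eps}$ instances of Min-Max Product of size $n\times n$, with $\Oh(\frac{n^2}{\eps}\log n)$ additional operations.
\end{lemma}

\begin{algorithm}[ht]
\caption{$\textsc{MinPlusByWeightedMaxima}(A,B,\eps)$}\label{alg:main}
\begin{algorithmic}[1]
\State $s:=\ceil{1/\eps}$
\State \Return the entrywise minimum of $\big(\frac{s+1}{\ell}A\big)\odot\big(\frac{s+1}{s+1-\ell}B\big)$ over $\ell\in[s]$
\end{algorithmic}
\end{algorithm}

\begin{proof}
Run Algorithm~\ref{alg:main}, passing to ranks for each product. After exchanging the minima over $\ell$ and $k$, its output at position $(i,j)$ reads
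\[
\min_{k\in[n]}\ \min_{\ell\in[s]}\ \max\Big\{\frac{s+1}{\ell}A[i,k],\ \frac{s+1}{s+1-\ell}B[k,j]\Big\}.
\]
By Theorem~\ref{thm:cover}, applied to the entries of $A$ and $B$, the inner minimum lies between $A[i,k]+B[k,j]$ and $1+\eps$ times this sum. So the output lies between $(A\star B)[i,j]$ and $(1+\eps)(A\star B)[i,j]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apsp}]
The two lemmas reduce the problem to $\Oh(\frac1\eps\log^2n)$ Min-Max Products and $\Ot(n^2/\eps)$ further operations. By Duan and Pettie~\cite{DP}, the Min-Max Product of two $n\times n$ matrices can be computed in time $\Ot(n^{\frac{\omega+3}{2}})$.
\end{proof}

\section{Equivalence of Approximate APSP and Min-Max Product}\label{sec:equiv}

Two more reductions close the cycle (c)$\Rightarrow$(b)$\Rightarrow$(a)$\Rightarrow$(d)$\Rightarrow$(c). The first is the exponentiation argument of~\cite{BKW}, applied to paths instead of matrices.

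\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Since $c\ge2$, Lemma~\ref{lem:product} gives (c)$\Rightarrow$(b), and Lemma~\ref{lem:squaring} gives (b)$\Rightarrow$(a).

\medskip\noindent
(a)$\Rightarrow$(d). Let $w_1>\dots>w_m$ be the distinct edge weights of the bottleneck instance, so $m\le n^2$. Let $r$ be the power of two in $[2n,4n)$, and give each edge of weight $w_p$ the length $r^p$. This is a floating-point number whose exponent $p\log r$ has $\Oh(\log n)$ bits. Compute approximate distances $\tilde d$ for these lengths, with $\eps=1/20$.

Let $u\ne v$. There is no path from $u$ to $v$ if and only if $\tilde d(u,v)=\infty$. Otherwise, let $w_p$ be the bottleneck value of the pair. Every path from $u$ to $v$ has an edge of length at least $r^p$, and some simple path has only edges of length at most $r^p$. Hence
\[
r^p\le\tilde d(u,v)\le(1+\eps)(n-1)r^p<r^{p+1}.
\]
Thus $p=\lfloor\log_r\tilde d(u,v)\rfloor$, which we obtain from the exponent of $\tilde d(u,v)$. The algorithm in~(a) is strongly polynomial and $\eps$ is constant, so the total time is $\Ot(n^c)$.

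\medskip\noindent
(d)$\Rightarrow$(c). After passing to ranks, the entries of $A$ and $B$ are positive integers below $M=2n^2+1$. Take vertices $x_i,y_k,z_j$ for $i,k,j\in[n]$, with edges $x_i\to y_k$ of weight $M-A[i,k]$ and edges $y_k\to z_j$ of weight $M-B[k,j]$. In this graph on $3n$ vertices, the bottleneck value of $(x_i,z_j)$ is
\[
\max_k\min\{M-A[i,k],\,M-B[k,j]\}=M-(A\odot B)[i,j].\qedhere
\]
\end{proof}

\section{Sum-to-Max-Covering}\label{sec:cover}

We now prove the covering, and then show that no covering can have fewer layers.

\subsection{Proof of the Covering}\label{sec:cover-proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Write $a=A[i]$ and $b=B[j]$, and let $a_\ell=\frac{s+1}{\ell}a$ and $b_\ell=\frac{s+1}{s+1-\ell}b$. If $a$ or $b$ is infinite, then so are all three terms of~\eqref{eq:cover}. Assume that both are finite. For every $\ell\in[s]$,
\[
a+b=\frac{\ell}{s+1}\,a_\ell+\frac{s+1-\ell}{s+1}\,b_\ell\le\max\{a_\ell,b_\ell\},
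\]
which is the lower bound. For the upper bound, choose $\ell\in[s]$ with
\begin{equation}\label{eq:share}
\frac{\ell-1}{s}\le\frac{a}{a+b}\le\frac{\ell}{s}.
\end{equation}
Then $a\le\frac{\ell}{s}(a+b)$ and $b\le\frac{s+1-\ell}{s}(a+b)$. So $a_\ell$ and $b_\ell$ are both at most $\frac{s+1}{s}(a+b)\le(1+\eps)(a+b)$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:apsp} and~\ref{thm:equiv}.

\paragraph{Finite Precision}
An entry of a layer takes one multiplication and one division. Round both upwards, with relative error at most $\eps/4$ each, and run the construction with $\eps/4$ in place of $\eps$. Rounding upwards preserves the lower bound in~\eqref{eq:cover}. The upper bound holds because $(1+\eps/4)^3\le1+\eps$ for $\eps\le1$. The number of layers grows by a factor of at most $4$.

\subsection{Optimality of the Covering}\label{sec:optimal}

A fooling-set argument shows that layers tailored to the input do no better in the worst case.

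\begin{theorem}\label{thm:optimal}
For every $\eps>0$ and $n\ge\ceil{1/\eps}$ there are $A,B\in\real^n$ such that any vectors $A^{(1)},\ldots,A^{(s)},B^{(1)},\ldots,B^{(s)}$ satisfying~\eqref{eq:cover} have $s\ge\ceil{1/\eps}$.
\end{theorem}

\begin{proof}
Let $m=\ceil{1/\eps}$. Pick a real $S$ with $m-1<S<1/\eps$, and put $\mu=(S-m+1)/2>0$. For $i,j\in[m]$ set $A[i]=\mu+i-1$ and $B[j]=\mu+m-j$, so that $A[i]+B[j]=S+i-j$. Set all other entries to $\mu$. Since~\eqref{eq:cover} is invariant under a common rescaling, we may ignore the normalization that entries are at least $1$.

By the upper bound in~\eqref{eq:cover}, each $i\in[m]$ has a layer $\ell$ in which $A^{(\ell)}[i]$ and $B^{(\ell)}[i]$ are both at most $(1+\eps)S<S+1$. If two indices $i>j$ shared such a layer, we would have
\[
\max\{A^{(\ell)}[i],B^{(\ell)}[j]\}<S+1\le A[i]+B[j],
\]
against the lower bound in~\eqref{eq:cover}. Hence $s\ge m$.
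\end{proof}

\section{Strongly Polynomial Approximation for Min-Plus Convolution}\label{sec:conv}

The covering constructions are used in~\cite[Section 8]{BKW} for two further results, which we recover here.

\subsection{Equivalence with Min-Max Convolution}

\begin{theorem}[{\cite[Theorem 8.2]{BKW}}]\label{thm:conv-equiv}
Let $c\ge1$. Then $(1+\eps)$-Approximate Min-Plus Convolution has a strongly polynomial $\Ot(n^c/\poly(\eps))$-time algorithm if and only if exact Min-Max Convolution\footnote{The arXiv version of~\cite{BKW} says ``Product'' here. As noted in~\cite{Stoian}, its proof shows that convolution is meant.} has a strongly polynomial $\Ot(n^c)$-time algorithm.
\end{theorem}

\begin{proof}
Given an algorithm for Min-Max Convolution, run it on each layer of Theorem~\ref{thm:cover} and take the entrywise minimum. Minimizing~\eqref{eq:cover} over $i+j=k$ proves this correct.

Conversely, let $A,B$ be sequences of ranks with Min-Max Convolution $C$. Let $\tilde C$ approximate the Min-Plus Convolution of $(4^{A[i]})_i$ and $(4^{B[j]})_j$, with $\eps=1/20$. Then $4^{C[k]}\le\tilde C[k]\le2(1+\eps)4^{C[k]}<4^{C[k]+1}$, so $C[k]=\lfloor\log_4\tilde C[k]\rfloor$.
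\end{proof}

\subsection{Improved Approximation Algorithm}

The faster convolution algorithm of~\cite{BKW} needs a small covering of the pairs of very different size. Their Distant Covering has $\Oh(\log n\log\frac1\eps)$ layers. Our first and last layers are enough.

\begin{corollary}\label{cor:distant}
In Theorem~\ref{thm:cover}, suppose that $a=A[i]$ and $b=B[j]$ are finite and $\min\{a,b\}\le\eps\max\{a,b\}$. Then $\max\{A^{(\ell)}[i],B^{(\ell)}[j]\}\le(1+\eps)(a+b)$ for some $\ell\in\{1,s\}$.
\end{corollary}

\begin{proof}
If $a\le\eps b$, then $\frac a{a+b}\le\frac1{1+1/\eps}\le\frac1s$, so~\eqref{eq:share} holds with $\ell=1$. If $b\le\eps a$, then by symmetry it holds with $\ell=s$.
\end{proof}

The other pairs are handled by the rounding argument of~\cite[Section 8.3]{BKW}, which we include.

\begin{theorem}[{\cite[Theorem 8.3]{BKW}}]\label{thm:conv-apx}
There is a strongly polynomial algorithm for $(1+\eps)$-Approximate Min-Plus Convolution with running time $\Ot(n^{3/2}/\sqrt\eps)$.
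\end{theorem}

\begin{proof}
We may assume that $1/\eps$ is a power of two. For each index $k$ we return the least of several candidates, each of which is at least $A[i]+B[j]$ for some $i+j=k$. It suffices to ensure that for all finite $a=A[i]$ and $b=B[j]$ with $i+j<n$, index $i+j$ receives a candidate of value at most $(1+\eps)(a+b)$.

\emph{Distant summands.} Compute the Min-Max Convolutions of layers $1$ and $s$. By Kosaraju~\cite{Kosaraju}, a Min-Max Convolution of length $n$ takes time $\Ot(n^{3/2})$. By Corollary~\ref{cor:distant}, these candidates serve all pairs with $\min\{a,b\}\le\eps\max\{a,b\}$.

\emph{Close summands.} For a power of two $q$, call an entry of $A$ or $B$ \emph{active} if it lies in $(\eps q/2,q]$, and let $m_q$ be the number of active entries. Each finite entry is active for $\log(2/\eps)$ values of $q$. Thus $\sum_qm_q=\Ot(n)$, and by sorting we can list the active entries of all $q$ with $m_q>0$ in time $\Ot(n)$.

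For each such $q$, round the active entries up to multiples of $\eps q/4$, ignore the other entries, and take the exact Min-Plus Convolution as candidates. If $\min\{a,b\}>\eps\max\{a,b\}$, then both $a$ and $b$ are active for the $q$ with $q/2<\max\{a,b\}\le q$. Rounding increases their sum by at most $\eps q/2\le\eps(a+b)$, as required.

One value of $q$ can be processed in time $\Oh(m_q^2)$ by trying all active pairs. It can also be processed in time $\Ot(n/\eps)$. Indeed, in units of $\eps q/4$ the rounded entries are integers $A'[i],B'[j]\in[4/\eps]$. Multiply $\sum_ix^iy^{A'[i]}$ and $\sum_jx^jy^{B'[j]}$ by FFT, and find the lowest power of $y$ that occurs with each $x^k$. The smaller of the two time bounds is at most their geometric mean $\Ot(m_q\sqrt{n/\eps})$. Summing over $q$ gives $\Ot(n^{3/2}/\sqrt\eps)$.
\end{proof}

\appendix
\section{Problem Definitions}\label{sec:problems}

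In the \emph{$(1+\eps)$-Approximate} version of a problem, each output value $x$ may be replaced by any $\tilde x$ with $x\le\tilde x\le(1+\eps)x$.

\defproblem{Directed APSP}
{A directed $n$-vertex graph with finite edge weights from $\real$.}
{For all vertices $u,v$, report the least total weight of a path from $u$ to $v$. This is $0$ if $u=v$, and $\infty$ if there is no path.}

\defproblem{All-Pairs Bottleneck Path}
{A directed $n$-vertex graph with edge weights from $\real$.}
{For all $u\ne v$, report the \emph{bottleneck value}, the largest $w$ such that some path from $u$ to $v$ has all edge weights at least $w$, or report that there is no path.}

\defproblem{Min-Plus Product / Min-Max Product}
{Two $n\times n$ matrices $A,B$ with entries from $\real$.}
{Report $A\star B$, respectively $A\odot B$.}

\defproblem{Min-Plus Convolution / Min-Max Convolution}
{Two sequences $A,B$ with entries from $\real$, indexed by $0,\ldots,n-1$.}
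{For $0\le k<n$, report $\min_{i+j=k}(A[i]+B[j])$, respectively $\min_{i+j=k}\max\{A[i],B[j]\}$.}

\end{document}
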